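\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gb}{\overline g}
\newcommand{\cb}{\overline c}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal posterior contraction in group sparse logit models with arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best contraction rate that a posterior distribution can attain over all designs in multi-category logit models under group sparsity. For every design there is a prior whose posterior contracts, in total squared Hellinger distance, at the rate $d_0+s_0\log(ep/s_0)$. Here $s_0$ of the $p$ groups are active and $d_0$ is their total size. Nothing is assumed about the design, the signal, the group sizes or the number of categories, and the constants are universal. A matching lower bound holds for groups of equal size. We deduce rates for the regression coefficients that are faster than those of Jeong (2020) and hold under weaker conditions. For regular random designs, a sample size proportional to the rate is enough. The optimal prior is defined implicitly, so we also give a closed-form spike-and-slab prior, which is equally free of assumptions but loses a logarithmic factor in the term $d_0$.
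\end{abstract}

\section{Introduction}

For Gaussian responses, the Bayesian theory of sparse prediction is essentially complete. With a suitable prior, the posterior contracts at the minimax rate for every design and every signal, under individual or group sparsity \citep{gao}. Conditions on the design are needed only to recover the coefficients themselves, as in \citet{castillo}. The purpose of this paper is to prove the same for categorical responses.

We observe independent responses $Z_1,\dots,Z_n\in\{0,\dots,m-1\}$, $m\ge2$, with
\begin{align}
\Pb_\beta(Z_i=\ell)=\mu_{i\ell}(\beta)=\frac{\exp(X_{i(\ell)}^T\beta)}{\sum_{k=0}^{m-1}\exp(X_{i(k)}^T\beta)},\qquad \beta\in\R^d,
\label{eq:model}
\end{align}
where the covariates $X_{i(\ell)}\in\R^d$ are known and $X_{i(0)}=0$. The coordinates of $\beta$ are divided into $p$ groups, the largest of which has size $\gb$. The true parameter $\beta_0$ has $s_0$ nonzero groups, of total size $d_0$. Two cases show which features of a rate matter.

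\begin{example}[Multinomial logit models]
Suppose that each of $p$ individual characteristics has a separate coefficient for each non-reference category. Variable selection is then group selection with $\gb=m-1$. When there are many categories, $d_0=s_0(m-1)$ dominates $s_0\log p$, so any logarithm attached to $d_0$ multiplies the whole rate.
\end{example}

\begin{example}[Conditional logit models with unbalanced groups]
With choice-specific covariates, a group may collect the indicators of a factor or the genes of a pathway. Some inactive groups can be far larger than the active ones. A rate should then depend on $d_0$ rather than on $s_0\gb$.
\end{example}

Posterior contraction in \eqref{eq:model} under group sparsity was established by \citet{jeong}, who refined and extended the binary results of \citet{atchade}. Up to compatibility numbers, his squared rate is $s_0\max\{\log p,\gb\log n\}$. His conditions force $s_0^2\max\{\log p,\gb\log n\}\lesssim n$, and they restrict the signal through the Fisher information at $\beta_0$. He also identifies the dependence on $\gb$ as a limitation. Contraction in sparse generalized linear models has been studied under various regularity conditions by \citet{jeongghosal}, \citet{bai}, \citet{guha} and \citet{tang}. Recently, \citet{lilu} proved selection consistency and a Bernstein--von Mises theorem. Those stronger conclusions use a well-conditioned sparse Fisher information, a minimum signal strength and, in their logistic benchmark, $s_0^2\log p=o(n)$.

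The results we know that hold for all designs and signals carry a logarithm. For binary responses and a fixed $d$-dimensional model, Theorem~1 of \citet{baraudchen} bounds the total squared Hellinger error of a $\rho$-estimator by a multiple of $d\{1+\log_+(n/d)\}$; see \citet{chen} for model selection. \citet{qian} obtain regret of order $d\log n$ with design-dependent priors. \citet{chardon} show that the worst-case log-likelihood ratio is of exact order $d\log(en/d)$ for $3\le d\le n$, so the logarithm cannot be removed by bounding that statistic. The sharp sparse rates of \citet{abramovich} require response variances bounded away from zero.

We prove that an ordinary posterior distribution can nevertheless attain the rate $d_0+s_0\log(ep/s_0)$ with no assumptions. To our knowledge, this rate is new in such generality even for point estimation with $m=2$ and a single group. The proof has three ingredients. The first is a local entropy bound, free of $n$, for the image of a linear space under the hyperbolic tangent. The second is a symmetrization with two ghost samples, which eliminates the normalizing constants in \eqref{eq:model} and with them all dependence on $m$. The third is a fixed-point argument that turns a bound valid on average under every prior into a bound valid at every parameter under one prior.

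Section~\ref{sec:setup} fixes notation and constructs the priors. Section~\ref{sec:rates} states the results and compares them with those of \citet{jeong}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:disc} discusses what remains open. Two deterministic lemmas are proved in the Appendix.

\section{Setup and prior specification}
\label{sec:setup}

\subsection{Notation}

The letters $C,C_1,\dots$ and $M_1,M_2,\dots$ denote positive universal constants, and $\lesssim$ means inequality up to such a constant. The groups have sizes $g_1,\dots,g_p\ge1$. The blocks of $\beta$ are $\beta_1,\dots,\beta_p$, and $\norm\beta_{2,1}=\sum_j\norm{\beta_j}_2$. For $S\subset\{1,\dots,p\}$, put $s=|S|$ and $d_S=\sum_{j\in S}g_j$. Let $S_\beta=\{j:\beta_j\ne0\}$, $s_\beta=|S_\beta|$ and $S_0=S_{\beta_0}$. Expressions such as $s\log(ep/s)$ are zero at $s=0$. The likelihood of $Z=(Z_1,\dots,Z_n)$ is $f_\beta(z)=\prod_i\mu_{iz_i}(\beta)$, and $\E_0=\E_{\beta_0}$. Our basic loss is the squared pseudometric
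\[
H^2(\beta,\beta')=\sum_{i=1}^n\sum_{\ell=0}^{m-1}\Big\{\sqrt{\mu_{i\ell}(\beta)}-\sqrt{\mu_{i\ell}(\beta')}\Big\}^2\le 2n.
\]

A \emph{complexity} is a real function $c$ on the subsets of $\{1,\dots,p\}$ such that
\[
c(S)\ge c^\circ(S):=d_S+s\log(ep/s),
\]
and we write $c_0=c(S_0)$. Besides $c^\circ$ we use $\cb(S)=s\{\gb+\log(ep/s)\}$. The two coincide when the groups have equal size.

For the coefficients we keep the notation of \citet{jeong}. The matrix $X_i$ has rows $X_{i(\ell)}^T$, $1\le\ell<m$, and $X$ stacks $X_1,\dots,X_n$. For a matrix with $d$ columns, $\norm\cdot_\ast$ is the largest spectral norm of its $p$ column blocks. Let $W$ be the covariance matrix under $\beta_0$ of the indicators $1\{Z_i=\ell\}$, $i\le n$, $1\le \ell<m$, so that
\begin{align}
\norm{W^{1/2}X\Delta}_2^2=\frac12\sum_{i=1}^n\sum_{k,\ell=0}^{m-1}\mu_{ik}(\beta_0)\mu_{i\ell}(\beta_0)\{(X_{i(k)}-X_{i(\ell)})^T\Delta\}^2.
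\label{eq:W}
\end{align}
For $X\neq0$, the compatibility numbers are
\[
\psi_1(s)=\inf_{1\le s_\Delta\le s}\frac{\sqrt{s_\Delta}\,\norm{W^{1/2}X\Delta}_2}{\norm X_\ast\norm\Delta_{2,1}},\qquad
\psi_2(s)=\inf_{1\le s_\Delta\le s}\frac{\norm{W^{1/2}X\Delta}_2}{\norm X_\ast\norm\Delta_2}.
\]

\subsection{Prior specification}
\label{sec:prior}

We use two priors. Both depend on the design and the groups. Neither depends on the responses or on any feature of $\beta_0$.

\paragraph{The equilibrium prior $\Pi_\ast$.}
Fix a complexity $c$. Choose a finite set $\Theta\subset\R^d$ such that for every $\beta_0\in\R^d$ some $\theta\in\Theta$ satisfies
\begin{align}
S_\theta=S_0,\qquad \mu_{i\ell}(\beta_0)<\Big(1+\frac1{2n}\Big)\mu_{i\ell}(\theta)\quad\text{for all } i,\ell.
\label{eq:net}
\end{align}
Such a set exists by compactness. Indeed, all $\mu_{i\ell}(\theta)$ are positive. So for each $S$, the open sets $\{\mu:\mu_{i\ell}<(1+1/(2n))\mu_{i\ell}(\theta)\text{ for all }i,\ell\}$ with $S_\theta=S$ cover the closure of $\{\mu(\beta):S_\beta=S\}$ in $[0,1]^{nm}$.

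For a probability vector $\omega$ on $\Theta$, let $\Pi_\omega(\cdot\mid Z)$ be the corresponding posterior and put
\[
R_\omega(\theta)=\E_\theta\int\big\{e^{2bH^2(\beta,\theta)}+e^{c(S_\beta)}\big\}\,d\Pi_\omega(\beta\mid Z)-12e^{c(S_\theta)},\qquad\theta\in\Theta.
\]
Here and below, $b\in(0,1/200]$ is the universal constant of Lemma~\ref{lem:test}. The likelihood is positive and the sample space is finite, so $R_\omega$ is continuous in $\omega$. With $R^+_\omega$ denoting its positive part, Brouwer's theorem gives a solution of
\begin{align}
\omega(\theta)=\frac{\omega(\theta)+R_\omega^+(\theta)}{1+\sum_{\theta'\in\Theta}R_\omega^+(\theta')},\qquad\theta\in\Theta.
\label{eq:fixed}
\end{align}
We let $\Pi_\ast$ be any solution. The map in \eqref{eq:fixed} is the one used by \citet{nash} for equilibria of games. Priors supported on nets appear in \citet{ghosal} and \citet{hoffmann}; what matters here is the choice of weights.

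\paragraph{A closed-form prior $\widetilde\Pi$.}
Fix $S$. For each triple $j=(i,k,\ell)$ with $k\ne\ell$, let $x_j$ be the contrast $X_{i(k)}-X_{i(\ell)}$ with its blocks outside $S$ set to zero. There are fewer than $N=nm^2$ triples. The contrasts span a space $E_S$ of dimension $r\le\min\{d_S,nm\}$. Call a set $B$ of $r$ triples a basis if $(x_j)_{j\in B}$ is linearly independent. Let $\Pi_B$ be the law on $E_S$ under which the log-odds $x_j^T\beta$, $j\in B$, are independent standard Cauchy variables. The slab $\Pi_S$ is the average of $\Pi_B$ over all bases, or the point mass at zero if $r=0$. For $r=d_S$ its density is the average over $B$ of
\[
\big|\det (x_{j,S})_{j\in B}\big|\prod_{j\in B}\frac1{\pi\{1+(x_j^T\beta)^2\}}.
\]
Each $\Pi_B$ is a conditional means prior in the sense of \citet{bedrick}, and we randomize the design points at which it is specified. Let $\gamma(x)=x\log(eN/x)$ for $x\le N$ and $\gamma(x)=N$ otherwise. This function is nondecreasing and concave with $\gamma(0)=0$, hence subadditive. For a constant $A\ge17$, define
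\[
\widetilde\Pi\propto\sum_Se^{-A\tilde c(S)}\,\Pi_S,\qquad \tilde c(S)=\gamma(d_S)+s\log(ep/s).
\]

\section{Posterior contraction rates}
\label{sec:rates}

\subsection{Main results}

Our main theorem controls the size of the selected model and the prediction error together.

\begin{theorem}[Effective size and posterior contraction]
\label{thm:main}
For all $n$ and $m$, every group partition, every design, every complexity $c$ and every $\beta_0\in\R^d$,
\begin{align}
\E_0\int\big\{e^{bH^2(\beta,\beta_0)}+e^{c(S_\beta)}\big\}\,d\Pi_\ast(\beta\mid Z)\le20e^{c_0}.
\label{eq:main}
\end{align}
In particular, if $c=c^\circ$, then for all $t\ge0$,
\[
\E_0\Pi_\ast\Big\{\beta:H^2(\beta,\beta_0)>\frac{d_0+s_0\log(ep/s_0)+t}{b}\,\Big|\,Z\Big\}\le20e^{-t}.
\]
If $c=\cb$, then $\E_0\Pi_\ast\{\beta:s_\beta>s_0\mid Z\}\le20e^{-\gb}(s_0+1)/p$.
\end{theorem}

With $c=c^\circ$, neither $m$ nor the sizes of the inactive groups enter the rate. By Jensen's inequality, a posterior draw has risk $\E_0H^2\le(c_0+\log20)/b$. For a single group this is $O(d)$, which removes the logarithm from the bound of \citet{baraudchen} in well-specified logistic regression with fixed design. The next theorem shows that no procedure does better over all designs.

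\begin{theorem}[Optimality]
\label{thm:lower}
Let all groups have size $g$, and let $n\ge1$, $m\ge2$ and $1\le s\le p$. There is a design with entries in $\{-1,0,1\}$ such that every possibly randomized estimator $\hat\beta$, including a draw from any posterior, satisfies
\[
\sup_{s_{\beta_0}\le s}\E_0H^2(\hat\beta,\beta_0)\gtrsim\min\{n,\ sg+s\log(ep/s)\}.
\]
\end{theorem}

We turn to the coefficients, for which some condition is unavoidable (Remark~\ref{rem:need}).

\begin{theorem}[Recovery of the coefficients]
\label{thm:coef}
Let $c=\cb$ and $1\le s_0\le p/2$, so that $c_0=s_0\{\gb+\log(ep/s_0)\}$. There are universal constants $M_1,M_2,M_3$ with the following properties.

{\rm(i)} Suppose that $X\ne0$ and
\begin{align}
\sqrt{s_0c_0}\,\max_i\norm{X_i}_\ast\le M_1\psi_1(2s_0)\norm X_\ast.
\label{eq:cond}
\end{align}
Then the set of $\beta$ satisfying
\begin{gather*}
\norm{W^{1/2}X(\beta-\beta_0)}_2\le M_2\sqrt{c_0},\\
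\norm{\beta-\beta_0}_2\le\frac{M_2\sqrt{c_0}}{\psi_2(2s_0)\norm X_\ast},\qquad
\norm{\beta-\beta_0}_{2,1}\le\frac{M_2\sqrt{s_0c_0}}{\psi_1(2s_0)\norm X_\ast}
\end{gather*}
has expected mass at least $1-20s_0/p$ under $\Pi_\ast(\cdot\mid Z)$.

{\rm(ii)} Let $X_1,\dots,X_n$ be independent and identically distributed. Given $X_1$, let $Z_1,Z_1'$ be independent responses generated with $\beta_0$. Suppose that for some $\kappa,\delta>0$,
\begin{align}
\Pb\big\{|(X_{1(Z_1)}-X_{1(Z_1')})^Tv|\ge\kappa\big\}\ge\delta\quad\text{whenever }\norm v_2=1,\ s_v\le2s_0,
\label{eq:small}
\end{align}
and that $n\ge M_3c_0/\delta^2$. Then, with probability at least $1-e^{-n\delta^2/16}$, the design is such that, conditionally on it,
\[
\E_0\Pi_\ast\Big\{\beta:\norm{\beta-\beta_0}_2>\frac{M_2}\kappa\sqrt{\frac{c_0}{n\delta}}\,\Big|\,Z\Big\}\le\frac{20s_0}p.
\]
\end{theorem}

For instance, let $m=2$, $X_1^T\sim N(0,I_d)$ and $\norm{\beta_0}_2\le K$. The event $\{|X_1\beta_0|\le2K,\ |X_1v|\ge1/2\}$ has probability above $1/2$. So \eqref{eq:small} holds with $\kappa=1/2$ and with $\delta$ depending only on $K$.

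The closed-form prior gives a result of the same kind as Theorem~\ref{thm:main}, with explicit constants.

\begin{theorem}[Contraction with a closed-form prior]
\label{thm:explicit}
For all $n$ and $m$, every group partition, every design, every $\beta_0\in\R^d$ and every $t\ge0$,
\[
\E_0\widetilde\Pi\big\{\beta:H^2(\beta,\beta_0)+(A-16)\tilde c(S_\beta)>(A+18)\tilde c(S_0)+t\,\big|\,Z\big\}\le2e^{-t/2}.
\]
\end{theorem}

If $m$ and $\gb$ are bounded and $p\ge n$, then $\tilde c(S_0)$ is of order $s_0\log(ep/s_0)$. Thus $\widetilde\Pi$ attains the optimal rate in high-dimensional logistic regression under individual sparsity, and in multinomial variable selection with a fixed number of categories.

\begin{remark}[Approximate sparsity]
Apply \eqref{eq:main} at an arbitrary $\beta^\ast$. The entropy inequality $\E_PF\le{\rm KL}(P,P')+\log\E_{P'}e^F$, used for the joint law of $Z$ and a posterior draw, gives
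$b\,\E_0\int H^2(\beta,\beta^\ast)\,d\Pi_\ast(\beta\mid Z)\le{\rm KL}(\Pb_{\beta_0},\Pb_{\beta^\ast})+c(S_{\beta^\ast})+\log20$.
Since $H^2(\beta_0,\beta^\ast)\le{\rm KL}(\Pb_{\beta_0},\Pb_{\beta^\ast})$, we obtain the oracle inequality
\[
\E_0\int H^2(\beta,\beta_0)\,d\Pi_\ast(\beta\mid Z)\lesssim\inf_{\beta^\ast}\big\{{\rm KL}(\Pb_{\beta_0},\Pb_{\beta^\ast})+c(S_{\beta^\ast})+1\big\}.
\]
\end{remark}

\begin{remark}[The choice of loss]
\label{rem:need}
Theorem~\ref{thm:main} fails for every prior if $H$ is replaced by $\norm{W^{1/2}X(\beta-\beta_0)}_2$. Take $m=d=2$, $n\ge3$, $X_1=\sqrt n(1,0)$, $X_2=\sqrt n(1,-1)$ and $X_i=(0,1)$ for $i\ge3$. Under both $\beta_0=(0,1)^T$ and $\beta_0=(1,1)^T$, the event $(Z_1,Z_2)=(1,0)$ has probability at least $1/4$, and $Z_3,\dots,Z_n$ have the same law. The two losses of any $\beta$ add up to at least a multiple of $\sqrt n(|\beta_1|+|\beta_1-\beta_2|+|\beta_2-1|)\ge\sqrt n$. So under one of the two parameters, any estimator has loss $\gtrsim\sqrt n$ with probability at least $1/8$.
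\end{remark}

\subsection{Comparison to \citet{jeong}}

Let $p>n\ge3$ and $L=\max\{\log p,\gb\log n\}$. Theorem~2 of \citet{jeong} uses a group Laplace slab with parameter $\lambda=8\norm X_\ast\sqrt L$. It assumes, for a small constant $M$, that
\begin{align}
s_0\sqrt L\,\max_i\norm{X_i}_\ast\le M\psi_1^2(s_1)\phi^2\norm X_\ast.
\label{eq:old}
\end{align}
Here $s_1>2s_0$, and $\phi$ is the infimum of $\sqrt{s_0}\norm{W^{1/2}X\Delta}_2/(\norm X_\ast\norm\Delta_{2,1})$ over nonzero $\Delta$ with $\norm{\Delta_{S_0^c}}_{2,1}\le7\norm{\Delta_{S_0}}_{2,1}$. His rates for the three losses in Theorem~\ref{thm:coef}(i) are
\[
\frac{\sqrt{s_0L}}{\psi_1(s_1)\phi},\qquad
\frac{\sqrt{s_0L}}{\psi_1(s_1)\psi_2(s_1)\phi\norm X_\ast},\qquad
\frac{s_0\sqrt L}{\psi_1^2(s_1)\phi^2\norm X_\ast}.
\]
Both $\psi_1$ and $\phi$ are at most one, as is seen by taking unit blocks with random signs and using $\norm W_{\rm sp}\le1$. Also $\cb(S_0)\le3s_0L$, and $\psi_1,\psi_2$ are nonincreasing. Hence \eqref{eq:old} with $M\le M_1/\sqrt3$ implies \eqref{eq:cond}. Because $\norm X_\ast\le\sqrt n\max_i\norm{X_i}_\ast$, it also implies $s_0^2L\lesssim n$, and so $s_0/p\to0$.

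Theorem~\ref{thm:coef}(i) therefore covers this whole regime and improves all three rates. It replaces $\gb\log n$ by $\gb$ and $\log p$ by $\log(ep/s_0)$, and it removes $\phi$ and one factor $\psi_1$. Part (ii) relaxes $n\gtrsim s_0^2L$ to $n\gtrsim s_0\{\gb+\log(ep/s_0)\}$ for regular random designs. Theorem~\ref{thm:main} lowers his bound of order $s_0(1+\phi^{-2})$ on the number of selected groups to $s_0$ itself, for every design, whenever $s_0=o(p)$.

A change of prior is necessary for Theorem~\ref{thm:main}. Let $m=2$, $\gb=1$ and $p=n+1$. Let the first column of $X$ consist of ones and the others of zeros, and let $\beta_0=(2\log n,0,\dots,0)^T$. With probability tending to one, all $Z_i$ equal $1$. Under the Laplace slab, the posterior of $\mu_{i0}(\beta)$ given $\beta_1>0$ is then ${\rm Beta}(\lambda,n-\lambda)$ restricted to $(0,1/2)$, while $\mu_{i0}(\beta)\ge1/2$ if $\beta_1\le0$. That posterior concentrates on $H^2\gtrsim\lambda\asymp\sqrt{n\log n}$, whereas Theorems~\ref{thm:main} and~\ref{thm:explicit} give $H^2=O(\log n)$.

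\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{A bounded substitute for the likelihood ratio}

Let $\Psi(x)=(x-1)/(x+1)$ and
\[
T(\beta,\beta';z)=\sum_{i=1}^n\Psi\Big(\frac{\mu_{iz_i}(\beta')}{\mu_{iz_i}(\beta)}\Big)=-T(\beta',\beta;z).
\]
Statistics of this kind underlie $\rho$-estimation, where $\Psi$ is applied to the square root of the ratio \citep{baraudbirge}. The new point in the following bound is that it contains no logarithm and does not involve $m$.

\begin{lemma}
\label{lem:test}
There are universal constants $a>0$ and $b\in(0,1/200]$ such that, for all $\beta_0$ and $S$,
\[
\E_0\exp\Big[\sup_{\beta:S_\beta\subset S}\big\{aT(\beta_0,\beta;Z)+2bH^2(\beta,\beta_0)\big\}\Big]\le4e^{d_S/2}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ range over the linear span $E$ of $\{\beta:S_\beta\subset S\}$ and $\beta_0$. Its dimension is at most $k=d_S+1$. Let $Z^0=Z$, and let $Z^1,Z^2$ be independent copies of $Z$. Define the triples $\xi_i(\beta)=(\xi_{i0},\xi_{i1},\xi_{i2})$ by $\xi_{ij}=\mu_{iZ_i^j}(\beta)/\mu_{iZ_i^j}(\beta_0)$. Then $\E\xi_{ij}=1$ and $\sum_i\E(\sqrt{\xi_{i1}}-1)^2=H^2(\beta,\beta_0)$. For a positive triple $\xi$, put
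\begin{align}
\varphi_j(\xi)=\Psi\Big(\frac{2\xi_j}{\sum_{l\ne j}\xi_l}\Big),\quad j=0,1,2,\qquad u(\xi)=\big(\Psi(\xi_j/\xi_l)\big)_{j<l}\in\R^3.
\label{eq:triple}
\end{align}
Let $U(\beta)=(u(\xi_i(\beta)))_{i\le n}\in\R^{3n}$ and $\eta=1/864$. Summing Lemma~\ref{lem:triple}(c) over $i$ gives
\begin{gather}
\sup_{\beta\in E}\Big\{T(\beta_0,\beta;Z)+\frac\eta{200}H^2(\beta,\beta_0)\Big\}\le\E(\Lambda\mid Z),
\label{eq:ghost}\\
\text{where}\quad\Lambda=\sup_{\beta\in E}\Big\{\sum_{i=1}^n\varphi_0(\xi_i(\beta))+\eta\norm{U(\beta)}_2^2\Big\}.\notag
\end{gather}

Let $J_1,\dots,J_n$ be uniform on $\{0,1,2\}$, independent of each other and of the samples. Interchanging $Z_i^0$ and $Z_i^{J_i}$ for every $i$ preserves the law of the samples and the value of $\norm{U(\beta)}_2$. It turns $\varphi_0$ into $\varphi_{J_i}$. By Lemma~\ref{lem:triple}(a), $\Lambda$ is therefore stochastically smaller than
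\[
\Lambda'=\sup_{\beta\in E}\big\{G(\beta)-\eta\norm{U(\beta)}_2^2\big\},\qquad
G(\beta)=\sum_{i=1}^n\Big\{\varphi_{J_i}(\xi_i(\beta))-\frac13\sum_{j=0}^2\varphi_j(\xi_i(\beta))\Big\}.
\]

Now condition on the three samples. The normalizing constants in \eqref{eq:model} cancel in the ratios $\xi_{ij}/\xi_{il}$, and
\[
\Psi(\xi_{ij}/\xi_{il})=\tanh\big\{(X_{i(Z_i^j)}-X_{i(Z_i^l)})^T(\beta-\beta_0)/2\big\}.
\]
Thus Lemma~\ref{lem:entropy} applies to $\{U(\beta):\beta\in E\}$. By Lemma~\ref{lem:triple}(b), $G(\beta)$ depends on $\beta$ only through $U(\beta)$, and Hoeffding's lemma gives
\[
\E\exp[y\{G(\beta)-G(\beta')\}]\le\exp\{9y^2\norm{U(\beta)-U(\beta')}_2^2/2\},\qquad y\in\R.
\]
Also $G(\beta_0)=0$ and $U(\beta_0)=0$. We use Dudley's inequality \citep[Theorem~8.1.6]{vershynin}. It states that, with probability at least $1-2e^{-t}$, the oscillation of such a process over a set with diameter $D$ and covering numbers $\mathcal N(\cdot)$ is at most $C\{\int_0^\infty\sqrt{\log\mathcal N(x)}\,dx+D\sqrt t\}$. Together with Lemma~\ref{lem:entropy}, this yields $C_1\ge1$ such that
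\begin{align}
\Pb\Big\{\sup_{\norm{U(\beta)}_2\le r}G(\beta)>C_1r\sqrt{k+t}\Big\}\le2e^{-t},\qquad r^2\ge k,\quad t\ge0.
\label{eq:dudley}
\end{align}

Fix $t\ge0$. Apply \eqref{eq:dudley} with $r_j=2^{j+2}C_1\eta^{-1}\sqrt{k+t+1}$ and $t_j=4^j(t+1)$ for $j\ge0$. Outside an event of probability $\sum_j2e^{-t_j}\le e^{-t}$, for every $j$ we have $G\le\eta r_j^2/4$ on $\{\norm U_2\le r_j\}$. Then $G-\eta\norm U_2^2\le0$ on each shell $r_{j-1}<\norm U_2\le r_j$. Hence $\Lambda'\le\eta r_0^2/4\le C_2(k+t)$ with $C_2=8C_1^2/\eta$.

So $\Lambda/C_2-k$ is stochastically smaller than a standard exponential variable, and $\E e^{\Lambda/(2C_2)}\le2e^{k/2}\le4e^{d_S/2}$. By \eqref{eq:ghost} and Jensen's inequality, the lemma holds with $a=1/(2C_2)$ and $b=a\eta/400$.
\end{proof}

\begin{lemma}
\label{lem:radius}
For every complexity $c$ there is a real function $V(\beta,z)$ such that, for all $\beta,\beta'$ and $z$,
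\[
4bH^2(\beta,\beta')\le V(\beta,z)+V(\beta',z),\qquad \E_\beta e^{V(\beta,Z)}\le11e^{c(S_\beta)}.
\]
\end{lemma}

\begin{proof}
Put $V(\beta,z)=c(S_\beta)+\sup_{\beta'}\{aT(\beta,\beta';z)+2bH^2(\beta,\beta')-c(S_{\beta'})\}$. The first inequality follows from the antisymmetry of $T$. For the second, use Lemma~\ref{lem:test}, $d_S\ge s$ and $\binom ps\le(ep/s)^s$:
\[
\E_\beta e^{V(\beta,Z)-c(S_\beta)}\le4\sum_Se^{d_S/2-c(S)}\le4\sum_{s\ge0}e^{-s/2}\le11.\qedhere
\]
\end{proof}

\subsubsection{A truncated quadratic lower bound for $H^2$}

Let $Q(\Delta)$ be the right-hand side of \eqref{eq:W} with each square replaced by its minimum with $1$. Note that $Q(t\Delta)$ is nondecreasing in $t\ge0$.

\begin{lemma}
\label{lem:Q}
For every $\beta$, we have $Q(\beta-\beta_0)\le14H^2(\beta,\beta_0)$.
\end{lemma}

\begin{proof}
With $y_{ik}=\log\{\mu_{ik}(\beta)/\mu_{ik}(\beta_0)\}$, we have $(X_{i(k)}-X_{i(\ell)})^T(\beta-\beta_0)=y_{ik}-y_{i\ell}$. Since $\min\{1,(y-y')^2\}\le2\min\{1,y^2\}+2\min\{1,y'^2\}$, it follows that $Q(\beta-\beta_0)\le2\sum_{i,k}\mu_{ik}(\beta_0)\min\{1,y_{ik}^2\}$. On the other hand, $H^2(\beta,\beta_0)=\sum_{i,k}\mu_{ik}(\beta_0)(e^{y_{ik}/2}-1)^2$. Finally, $|e^{y/2}-1|\ge(1-e^{-1/2})\min\{1,|y|\}$ and $(1-e^{-1/2})^2>1/7$.
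\end{proof}

\subsubsection{The marginal likelihood of the closed-form slab}

\begin{lemma}
\label{lem:evidence}
For all $S$ and $z$,
\[
\int f_\beta(z)\,d\Pi_S(\beta)\ge e^{-6\gamma(d_S)}\sup_{\beta:S_\beta\subset S}f_\beta(z).
\]
\end{lemma}

For $m=2$, a comparable bound for another probability assignment is given by \citet{qian}, and the sum of the supremum over $z$ is bounded sharply by \citet{chardon}. We need the inequality for a proper prior and for general $m$.

\begin{proof}
On $\{S_\beta\subset S\}$ the likelihood depends only on the projection of $\beta$ onto $E_S$, so we work in $E_S$. The case $r=0$ is trivial. Let $\eps=r/N$, so that $0<\eps\le1/m$. Since $\beta=0$ has likelihood $m^{-n}$, it suffices to compare with a fixed $\beta^\ast\in E_S$ such that $f_{\beta^\ast}(z)\ge m^{-n}$. Let $I$ be the set of triples $(i,z_i,\ell)$ with $\ell\ne z_i$. Their contrasts span $E_S$. Put
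\[
\alpha_j=\min\{x_j^T\beta^\ast,\log(m/\eps)\},\qquad P=\{\beta\in E_S:x_j^T\beta\ge\alpha_j-\eps\text{ for all }j\in I\}.
\]
For $\beta\in P$, with sums over the triples $j\in I$ that belong to observation $i$,
\[
\frac1{\mu_{iz_i}(\beta)}=1+\sum_je^{-x_j^T\beta}\le e^\eps\Big\{1+\sum_j\Big(e^{-x_j^T\beta^\ast}+\frac\eps m\Big)\Big\}\le\frac{e^{2\eps}}{\mu_{iz_i}(\beta^\ast)}.
\]
Hence $f_\beta(z)\ge e^{-2n\eps}f_{\beta^\ast}(z)\ge e^{-r/2}f_{\beta^\ast}(z)$ on $P$.

To bound $\Pi_S(P)$, draw independent $t_j$ uniformly from $[\alpha_j-\eps,\alpha_j]$ for $j\in I$. The polyhedron $\{\beta\in E_S:x_j^T\beta\ge t_j,\ j\in I\}$ contains $\beta^\ast$ and contains no line, so it has a vertex. This vertex lies in $P$. For some basis $B\subset I$, it is the solution $\beta^B$ of $x_j^T\beta=t_j$, $j\in B$. Therefore
\begin{align}
1\le\sum_{B\subset I}\Pb(\beta^B\in P)\le\sum_{B\subset I}\Pi_B(P)\prod_{j\in B}\frac{\pi(2+|\alpha_j|)^2}\eps,
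\label{eq:vertex}
\end{align}
because the Cauchy density is at least $\pi^{-1}(2+|\alpha_j|)^{-2}$ on $[\alpha_j-\eps,\alpha_j]$.

For $j=(i,z_i,\ell)$ we have $\log\mu_{iz_i}(\beta^\ast)\le\alpha_j\le\log(m/\eps)$. Thus
\[
\sum_{j\in I}|\alpha_j|\le nm\{\log m+\log(m/\eps)\}\le3nm\log(1/\eps)\le3r/\eps^2.
\]
By the arithmetic--geometric mean inequality, each product in \eqref{eq:vertex} is at most $(25\pi/\eps^5)^r$. There are at most $\binom Nr\le(e/\eps)^r$ bases, so $\Pi_S(P)\ge(25\pi e/\eps^6)^{-r}$. As $25\pi e^{3/2}\le e^6$, the marginal likelihood is at least $e^{-6\gamma(r)}f_{\beta^\ast}(z)$, and $\gamma(r)\le\gamma(d_S)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:explicit}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ be any prior on $\Theta$. Draw $\theta\sim\omega$, then $Z\sim\Pb_\theta$, and then $\beta\sim\Pi_\omega(\cdot\mid Z)$. The pairs $(\theta,Z)$ and $(\beta,Z)$ have the same law. Hence $\E e^{c(S_\beta)}=\E e^{c(S_\theta)}$ and, by Lemma~\ref{lem:radius},
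\[
\E e^{2bH^2(\beta,\theta)}\le\tfrac12\E\big\{e^{V(\theta,Z)}+e^{V(\beta,Z)}\big\}=\E e^{V(\theta,Z)}\le11\,\E e^{c(S_\theta)}.
\]
This shows that
\begin{align}
\sum_{\theta\in\Theta}\omega(\theta)R_\omega(\theta)\le0\quad\text{for every }\omega.
\label{eq:average}
\end{align}
Now let $\omega$ solve \eqref{eq:fixed}, that is, $R_\omega^+(\theta)=\omega(\theta)\sum_{\theta'}R_\omega^+(\theta')$. If the last sum were positive, $R_\omega$ would be positive on the support of $\omega$, contradicting \eqref{eq:average}. So $R_\omega(\theta)\le0$ for all $\theta\in\Theta$, including those outside the support.

Given $\beta_0$, take $\theta$ as in \eqref{eq:net}. Then $f_{\beta_0}\le e^{1/2}f_\theta$ and
\[
H^2(\theta,\beta_0)\le\sum_{i,\ell}|\mu_{i\ell}(\beta_0)-\mu_{i\ell}(\theta)|=2\sum_{i,\ell}\{\mu_{i\ell}(\beta_0)-\mu_{i\ell}(\theta)\}^+\le1.
\]
Thus $H^2(\beta,\beta_0)\le2H^2(\beta,\theta)+2$. The left-hand side of \eqref{eq:main} is therefore at most $e^{1/2+2b}\{R_\omega(\theta)+12e^{c_0}\}\le20e^{c_0}$.

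The other assertions follow from Markov's inequality. For the last one, note that $s>s_0$ implies
$\cb(S)-\cb(S_0)\ge\gb+\int_{s_0}^{s_0+1}\log(p/x)\,dx\ge\gb+\log\{p/(s_0+1)\}$.
\end{proof}

\begin{remark}[Variants of the prior]
\label{rem:variants}
The proof uses only the finitely many inequalities $R_\omega(\theta)\le0$. By continuity, each atom $\theta$ may be spread uniformly over a small ball in the coordinates of $S_\theta$, with $21$ in place of $20$ in \eqref{eq:main}. This gives a spike-and-slab prior whose slabs have densities.

The fixed point can also be replaced by a concave program, at a cost in constants. Let $F_\omega(z)=\sum_\theta\omega(\theta)f_\theta(z)$ and $F'_\omega(z)=\sum_\theta\omega(\theta)f_\theta(z)\{e^{V(\theta,z)}+e^{c(S_\theta)}\}$. Maximize $\Phi(\omega)=\sum_z\{F_\omega(z)F'_\omega(z)\}^{1/2}$ over $\omega\ge0$ subject to $\sum_\theta\omega(\theta)e^{c(S_\theta)}=1$. The function $\Phi$ is concave and homogeneous of degree one, and it is at most $\sqrt{12}$ on this set by the Cauchy--Schwarz inequality. The first-order conditions at a maximizer give
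\[
\tfrac12\E_\theta\{F'_\omega(Z)/F_\omega(Z)\}^{1/2}\le\partial\Phi/\partial\omega(\theta)\le\sqrt{12}\,e^{c(S_\theta)},\qquad\theta\in\Theta.
\]
Under the prior proportional to $\omega$, the ratio $F'_\omega/F_\omega$ is the posterior mean of $e^V+e^c$. Jensen's inequality, Lemma~\ref{lem:radius} and \eqref{eq:net} then bound the expected posterior mean of $e^{bH^2(\beta,\beta_0)/2}+e^{c(S_\beta)/2}$ by $21e^{c_0}$, for every $\beta_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor\log_2(p/s)\rfloor$. We build a matrix with $s$ blocks of $k+g$ rows, and give each block its own family of $2^k$ groups. On the first $k+1$ rows of a block, the first columns of the groups in its family run through all sign vectors that begin with $+1$. The other $g-1$ columns of each such group are the unit vectors of the remaining $g-1$ rows of the block. All other entries are zero. By choosing one group per family and coefficients $\pm1$, we obtain every sign vector of length $s(k+g)$ as the image of some $\beta$ with $s_\beta=s$.

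Delete rows or append zero rows to get $n$ rows $x_1^T,\dots,x_n^T$. Set $X_{i(\ell)}=x_i$ for $1\le\ell\le\lfloor m/2\rfloor$, and $X_{i(\ell)}=0$ otherwise. Draw $\beta_0$ with $s$ active groups so that the values $x_i^T\beta_0$, $i\le n'=\min\{n,s(k+g)\}$, are independent uniform signs.

Each such $Z_i$ has one of two laws $P_\pm$. Under them, the event $\{1\le Z_i\le\lfloor m/2\rfloor\}$ has log-odds $o\pm1$ with $o\in[-\log2,0]$. So their Hellinger distance is bounded below by a universal constant. Their likelihood ratio lies in $[e^{-2},e^2]$, so both values of the $i$th sign have conditional probability at least $1/(1+e^2)$ given $Z$. By the triangle inequality, each $i\le n'$ contributes at least a universal constant to the average risk. Finally, $g+\log(ep/s)\le3(k+g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Put $R=2c_0/b$ and $\mathcal A=\{\beta:s_\beta\le s_0,\ H^2(\beta,\beta_0)\le R\}$. Since $c_0\ge2+\log p$, Theorem~\ref{thm:main} gives
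\[
\E_0\Pi_\ast(\mathcal A^c\mid Z)\le20e^{-c_0}+20e^{-1}(s_0+1)/p\le20s_0/p.
\]
For $\beta\in\mathcal A$, the vector $\Delta=\beta-\beta_0$ satisfies $s_\Delta\le2s_0$ and, by Lemma~\ref{lem:Q}, $Q(\Delta)\le14R$.

(i) Take $M_1=\sqrt b/16$. Suppose that $\norm{W^{1/2}X\Delta}_2>4\sqrt R$, and choose $\Delta'=t\Delta$ with $0<t<1$ such that $\norm{W^{1/2}X\Delta'}_2=4\sqrt R$. By \eqref{eq:cond}, for all $i,k,\ell$,
\[
|(X_{i(k)}-X_{i(\ell)})^T\Delta'|\le2\norm{X_i}_\ast\norm{\Delta'}_{2,1}\le\frac{8\sqrt{2s_0R}\,\norm{X_i}_\ast}{\psi_1(2s_0)\norm X_\ast}\le1.
\]
No truncation occurs in $Q(\Delta')$, so $16R=Q(\Delta')\le Q(\Delta)\le14R$, a contradiction. This proves the first bound. The other two follow from the definitions of $\psi_2$ and $\psi_1$.

(ii) Let $Z_i'$ be a conditionally independent copy of $Z_i$ given $X_i$, and put $\tilde x_i=X_{i(Z_i)}-X_{i(Z_i')}$ and $q_i(v)=\Pb(|\tilde x_i^Tv|\ge\kappa\mid X_i)$. For $|S|=2s_0$, let $D_S$ be the supremum of $\sum_i\{\E q_i(v)-q_i(v)\}$ over unit vectors with $S_v\subset S$. The sets $\{x:|x^Tv|\ge\kappa\}$ are unions of two half-spaces, so they form a class of VC dimension $\lesssim d_S\le2c_0$. For a class of VC dimension $\nu$, the expected uniform deviation of the empirical counts is $\lesssim\sqrt{n\nu}$ \citep[Theorem~8.3.23]{vershynin}. By Jensen's inequality, $\E D_S\le C\sqrt{nc_0}\le n\delta/4$ if $M_3$ is large.

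The bounded differences inequality gives $\Pb(D_S>n\delta/2)\le e^{-n\delta^2/8}$. There are at most $e^{2c_0}\le e^{n\delta^2/16}$ sets $S$. So, with probability at least $1-e^{-n\delta^2/16}$, we have $\sum_iq_i(v)\ge n\delta/2$ for all unit $v$ with $s_v\le2s_0$. For such a design and $\Delta\ne0$,
\[
14R\ge Q(\Delta)\ge\frac12\min\{1,\kappa^2\norm\Delta_2^2\}\sum_iq_i\Big(\frac\Delta{\norm\Delta_2}\Big)\ge\frac{n\delta}4\min\{1,\kappa^2\norm\Delta_2^2\}.
\]
For large $M_3$ we have $14R<n\delta/4$, and hence $\norm\Delta_2^2\le56R/(n\delta\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\mathcal L_S=\sup_{S_\beta\subset S}f_\beta(Z)/f_{\beta_0}(Z)$ and $\tilde c_0=\tilde c(S_0)$. Summing Lemma~\ref{lem:evidence} over $z$ gives $\E_0\mathcal L_S\le e^{6\gamma(d_S)}$. By subadditivity, $\E_0\mathcal L_{S\cup S_0}\le e^{6\tilde c(S)+6\tilde c_0}$.

The model is an exponential family, so $f_{(\beta+\beta_0)/2}$ is proportional to $(f_\beta f_{\beta_0})^{1/2}$. The normalizing sum is the product of the $n$ Hellinger affinities, which is at most $e^{-H^2(\beta,\beta_0)/2}$. For $S_\beta\subset S$ it follows that
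\[
e^{H^2(\beta,\beta_0)}\frac{f_\beta(Z)}{f_{\beta_0}(Z)}\le\Big\{\frac{f_{(\beta+\beta_0)/2}(Z)}{f_{\beta_0}(Z)}\Big\}^2\le\mathcal L_{S\cup S_0}^2.
\]
By Lemma~\ref{lem:evidence}, the denominator $\sum_Se^{-A\tilde c(S)}\int(f_\beta/f_{\beta_0})\,d\Pi_S$ is at least $e^{-(A+6)\tilde c_0}$. Since $\tilde c$ is monotone under inclusion,
\[
\Xi:=\int e^{H^2(\beta,\beta_0)+(A-16)\tilde c(S_\beta)}\,d\widetilde\Pi(\beta\mid Z)\le e^{(A+6)\tilde c_0}\sum_Se^{-16\tilde c(S)}\mathcal L_{S\cup S_0}^2.
\]
The square root is subadditive, so
$\E_0\sqrt\Xi\le e^{(A+18)\tilde c_0/2}\sum_Se^{-2\tilde c(S)}\le2e^{(A+18)\tilde c_0/2}$.
The posterior probability that the exponent in $\Xi$ exceeds $y$ is at most $\min\{1,\Xi e^{-y}\}\le\sqrt\Xi\,e^{-y/2}$. Take $y=(A+18)\tilde c_0+t$.
\end{proof}

\section{Discussion}
\label{sec:disc}

In Hellinger loss, group sparse logit models have the same worst-case rate as Gaussian linear models, and a single posterior distribution attains it adaptively. This holds for rank-deficient designs and for nearly deterministic responses, where no quadratic approximation of the likelihood is available.

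There are two limitations. First, $\Pi_\ast$ is specified by a fixed point, or by the concave program of Remark~\ref{rem:variants}, on a very large set, and we make no claim that it can be computed efficiently. We do not know a closed-form prior that removes the logarithm in $\gamma(d_0)$ for all designs and group sizes. Second, Theorem~\ref{thm:lower} concerns the worst design with equal group sizes. Particular designs or very uneven partitions may allow faster rates.

\appendix
\section{Appendix: Auxiliary results}

\subsection{Local entropy of a saturated linear space}

Write $\vartheta(t)=\tanh(t/2)$, applied coordinatewise to vectors. A direct VC bound for the set below would involve $\log(n/r^2)$. We avoid this by counting with a random subsample, in the spirit of the cut-counting argument of \citet{karger}. The estimate of leverage scores in Step~1 follows \citet{cohen}.

\begin{lemma}
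\label{lem:entropy}
Let $\mathcal V\subset\R^n$ be a linear space of dimension at most $k$, where $n,k\ge1$ are arbitrary. If $r^2\ge k$ and $0<\eps\le1$, then $\{\vartheta(f):f\in\mathcal V,\ \norm{\vartheta(f)}_2\le r\}$ has an $\eps r$-net, in the Euclidean norm, with at most $(C/\eps)^{3k}$ points.
\end{lemma}

\begin{proof}
Write the elements of $\mathcal V$ as $f(v)=(x_i^Tv)_{i\le n}$ with $v\in\R^k$. Let $F\subset\R^k$ be a finite set such that the vectors $\vartheta(f(v))$, $v\in F$, have norm at most $r$ and are more than $\eps r$ apart. It suffices to bound $|F|$. Put $R=5r^2$. Since $\min\{1,t^2\}\le5\vartheta(t)^2$, each $v\in F$ satisfies $\sum_i\min\{1,(x_i^Tv)^2\}\le R$.

Choose $\zeta>0$ with $\zeta\norm v_2^2\le k$ on $F$. For $J\subset\{1,\dots,n\}$, define
\[
K_J=\zeta I+\sum_{i\in J}x_ix_i^T,\qquad \tau_i(J)=x_i^TK_J^{-1}x_i.
\]
Say that $J$ \emph{captures} $v$ if
\begin{align}
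v^TK_Jv\le5k\qquad\text{and}\qquad\sum_{i=1}^n\min\{1,\tau_i(J)\}\le12R.
\label{eq:capture}
\end{align}

\emph{Step 1: a random set captures each $v\in F$ with probability at least $4^{-k}/2$.}
Include each index in $J$ independently with probability $q=k/R\le1/5$. The set $B=\{i:|x_i^Tv|>1\}$ has at most $R$ elements. So $J\cap B=\emptyset$ with probability at least $(1-q)^R\ge4^{-k}$. Condition on this event. Then $\E\sum_{i\in J}(x_i^Tv)^2\le qR=k$.

For $i\notin B$, the variable $\tau_i'=\tau_i(J\cup\{i\})$ is independent of the event $\{i\in J\}$. Hence
\[
q\sum_{i\notin B}\E\tau_i'=\E\sum_{i\in J}\tau_i(J)=\E\,{\rm tr}(I-\zeta K_J^{-1})\le k.
\]
By the Sherman--Morrison formula, $\tau_i'$ equals $\tau_i(J)$ or $\tau_i(J)/\{1+\tau_i(J)\}$. In both cases $\min\{1,\tau_i(J)\}\le2\tau_i'$. Therefore $\E\sum_i\min\{1,\tau_i(J)\}\le|B|+2k/q\le3R$. By Markov's inequality, each condition in \eqref{eq:capture} fails with conditional probability at most $1/4$.

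\emph{Step 2: a fixed set $J$ captures at most $(C/\eps)^{3k}$ elements of $F$.}
We may assume the second condition in \eqref{eq:capture}. Let $O=\{i:\tau_i(J)>1\}$ and $\Sigma=\sum_{i\notin O}x_ix_i^T$. Then $|O|\le60r^2$ and ${\rm tr}(K_J^{-1}\Sigma)\le60r^2$.

On $O$, if it is nonempty, we use Corollary~3 of \citet{haussler}. It states that a class of $[0,1]$-valued functions of pseudo-dimension at most $k$ has $\delta$-packing number at most $e(k+1)(2e/\delta)^k$ in $L^1$ of any probability measure. The functions $i\mapsto\{1+\vartheta(x_i^Tv)\}/2$ form such a class, being an increasing transform of a linear space of dimension at most $k$. Take the uniform measure on $O$ and $\delta=\eps^2/960$. This partitions $\R^k$ into at most $e(k+1)(1920e/\eps^2)^k$ cells such that, for $v,v'$ in one cell,
\[
\sum_{i\in O}\{\vartheta(x_i^Tv)-\vartheta(x_i^Tv')\}^2\le2\sum_{i\in O}|\vartheta(x_i^Tv)-\vartheta(x_i^Tv')|\le8\delta|O|\le\frac{\eps^2r^2}2.
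\]

Outside $O$ we compare volumes. Let $K=K_J/(5k)$ and $K'=K+4\Sigma/(\eps r)^2$. The captured vectors lie in $\mathcal E=\{v:v^TKv\le1\}$. Take a maximal subset of $\mathcal E$ with pairwise distances above $1$ in the norm of $K'$. The balls of radius $1/2$ in that norm around its points are disjoint and lie in $(3/2)\mathcal E$. The number of points is therefore at most
\[
3^k\det(K^{-1}K')^{1/2}\le3^k\Big\{1+\frac{4\,{\rm tr}(K^{-1}\Sigma)}{k\eps^2r^2}\Big\}^{k/2}\le3^k\Big(1+\frac{1200}{\eps^2}\Big)^{k/2}.
\]
This partitions $\mathcal E$ into that many cells, within which $(v-v')^T\Sigma(v-v')\le\eps^2r^2$. As $\vartheta$ is $1/2$-Lipschitz, $\sum_{i\notin O}\{\vartheta(x_i^Tv)-\vartheta(x_i^Tv')\}^2\le\eps^2r^2/4$ within a cell. So each cell of the common refinement of the two partitions contains at most one element of $F$, which proves the claim.

Computing the expected number of captured elements in two ways gives $|F|\,4^{-k}/2\le(C/\eps)^{3k}$. Enlarging $C$ completes the proof.
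\end{proof}

\subsection{Inequalities for triples of likelihood ratios}

\begin{lemma}
\label{lem:triple}
The functions in \eqref{eq:triple} have the following properties, for positive triples $\xi$ and $\xi'$.

{\rm(a)} $\frac13\sum_j\varphi_j(\xi)\le-\norm{u(\xi)}_2^2/432$.

{\rm(b)} $|\varphi_j(\xi)-\varphi_j(\xi')|\le3\norm{u(\xi)-u(\xi')}_2$ for $j=0,1,2$.

{\rm(c)} Let $\xi_0=x>0$ be fixed, and let $\xi_1,\xi_2$ be independent and identically distributed positive variables with mean one. Put $h^2=\E(\sqrt{\xi_1}-1)^2$. Then, for $0<\eta\le1$,
\[
\Psi(x)+\frac\eta{200}h^2\le\E\big\{\varphi_0(\xi)+\eta\norm{u(\xi)}_2^2\big\}.
\]
\end{lemma}

\begin{proof}
Let $w_j=\xi_j/(\xi_0+\xi_1+\xi_2)$. Then $\varphi_j=\chi(w_j)$ with $\chi(w)=3-4/(1+w)$. On $[0,1]$ we have $\chi(1/3)=0$, $0\le\chi'\le4$ and $\chi''\le-1$.

(a) Put $\sigma^2=\sum_j(w_j-1/3)^2=\frac13\sum_{j<l}(w_j-w_l)^2$. Taylor's formula gives $\frac13\sum_j\varphi_j\le-\sigma^2/6$. The entries of $u$ are $(w_j-w_l)/(w_j+w_l)$. If $\max_jw_j\le1/2$, all denominators are at least $1/2$, so $\norm u_2^2\le12\sigma^2$. Otherwise $\sigma^2\ge1/24$, so $\norm u_2^2\le3\le72\sigma^2$.

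(b) By symmetry take $j=0$. Put $y_l=\xi_0/(\xi_0+\xi_l)=\{1+\Psi(\xi_0/\xi_l)\}/2$ for $l=1,2$. Then $w_0=(1/y_1+1/y_2-1)^{-1}$. On $(0,1)^2$ its partial derivatives are $w_0^2/y_l^2\in[0,1]$. Hence $\varphi_0$ is Lipschitz in $u$ with constant $4\cdot\sqrt2/2\le3$.

(c) Let $\bar\xi=(\xi_1+\xi_2)/2$. Expanding $y\mapsto\Psi(x/y)=2x/(x+y)-1$ around $y=1$ and using $\E\bar\xi=1$, we get the identity
\[
\Gamma:=\E\varphi_0(\xi)-\Psi(x)=\E\frac{2x(\bar\xi-1)^2}{(x+1)^2(x+\bar\xi)}\ge0.
\]
It suffices to show that $h^2\le200(\Gamma+\E\norm u_2^2)$. Note that $h^2\le2$.

Suppose that $1/4\le x\le4$. Then $2x/(x+1)^2\ge8/25$ and $x+\bar\xi\le4(1+\bar\xi^{1/2})^2$. Jensen's inequality given $\xi_1$, for the convex function $(\sqrt y-1)^2$, yields
\[
\Gamma\ge\frac2{25}\E(\bar\xi^{1/2}-1)^2\ge\frac2{25}\E\Big(\sqrt{\frac{\xi_1+1}2}-1\Big)^2\ge\frac{h^2}{200}.
\]
The last step uses $|\sqrt{(y+1)/2}-1|\ge|\sqrt y-1|/4$.

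Suppose that $x>4$. With probability at least $1/2$ we have $\xi_1\le2$, and then $\Psi(x/\xi_1)\ge1/3$. So $\E\norm u_2^2\ge1/18$.

Suppose that $x<1/4$. If $\bar\xi\ge2x$, one of $\xi_1,\xi_2$ is at least $2x$, so $\norm u_2^2\ge1/9$. If $\bar\xi<2x$, then $\bar\xi<1/2$ and the integrand defining $\Gamma$ is at least $8/75$. So $\Gamma+\E\norm u_2^2\ge1/10$. The required bound holds in all three cases.
\end{proof}

\end{document}
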